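\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\Z{\mathbb Z}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\D{\Delta}
\def\cP{\mathcal P}
\def\rev{\overleftarrow}

\title{On the modular form of Zaremba's and Hensley's conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We prove that every positive integer $q$ has a multiple $Q=O(q^{1.3})$ which is the denominator of a reduced fraction with all partial quotients at most $5$. For partial quotients at most $2$ the same holds with $Q=O(q^{3})$. The bounds $5$ and $2$ are those conjectured by Zaremba and by Hensley. This improves the estimates $O(p^{30})$ and $O(p^{C})$ of Moshchevitin and Shkredov, and extends them from primes to all moduli.
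}

\section{Introduction}

Every reduced fraction $a/q\in(0,1)$ has exactly one expansion
\begin{equation}\label{exe}
\frac aq=[0;c_1,\dots,c_n]
=\cfrac{1}{c_1+\cfrac{1}{c_2+\cdots+\cfrac{1}{c_n}}}\,,\qquad c_n\ge2,
\end{equation}
with positive integers $c_j$. We call the fraction {\it $M$-bounded} if all $c_j\le M$.

Zaremba \cite{Zar} conjectured that every $q\ge2$ is the denominator of a $5$-bounded fraction. Hensley \cite{H96} conjectured that $2$ is enough for large primes. Korobov's classical bound $M=O(\log q)$, see \cite{Kor}, was improved to $O(\log q/\log\log q)$ by Moshchevitin, Murphy and Shkredov \cite{MMS} for a wide class of $q$. Bourgain and Kontorovich \cite{BK} obtained $M=50$ for almost all $q$, and Huang \cite{Huang} lowered this to $5$. Recently Shkredov \cite{S26} announced an absolute bound for all primes, and Zhang \cite{Zhang} announced one for all $q$. These bounds are very large, and the constants $5$ and $2$ remain out of reach for an individual denominator.

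Moshchevitin and Shkredov \cite{MS} considered a modular form of the problem: how large is the least {\it multiple} of $q$ which is the denominator of an $M$-bounded fraction? For a prime $q=p$ they obtained $O(p^{30})$ with an absolute constant $M$, and $O(p^C)$ with $M=2$ and an absolute constant $C$. Later Shkredov \cite{S22} obtained $O(p^{1+\eps})$ for $M$ sufficiently large in terms of $\eps$; see also \cite{Lyamkin}. These works use growth and representation theory in ${\rm SL}_2(\mathbb F_p)$.

Here we obtain small explicit exponents for the conjectured values of $M$ and for an arbitrary modulus. Let $w_M$ be the Hausdorff dimension of the set of irrational numbers whose partial quotients are at most $M$.

\begin{theorem}\label{t:main}
Let $q$ be a positive integer. There is a reduced $M$-bounded fraction $a/Q$ with $Q\equiv0\pmod q$ and
\begin{equation}\label{f:small}
Q\ll
\begin{cases}
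q^{3}&\text{if }M=2,\\
q^{1.8}&\text{if }M=3,\\
q^{1.3}&\text{if }M=5.
\end{cases}
\end{equation}
For any $M\ge5$ and $\eps>0$ there is such a fraction with
\begin{equation}\label{f:large}
Q\ll_{M,\eps}q^{\,1+(1-w_M)/w_m+\eps},\qquad m=\lfloor (M-1)/2\rfloor .
\end{equation}
In each case the number of such fractions is $\gg q^{w_M}/\log 2q$.
\end{theorem}

By Hensley's asymptotic formula for $w_M$ \cite{H92}, the exponent in \eqref{f:large} is
\[
1+\frac{6}{\pi^2M}+O\Big(\frac{\log M}{M^2}\Big)+\eps .
\]

Theorem \ref{t:main} falls short of the conjectures of Zaremba and Hensley, because we do not remove the multiplier $Q/q$. For $M$ above the constants of \cite{S26}, \cite{Zhang}, the results announced there give $Q=q$ and so are stronger than \eqref{f:large}. We do not use them.

The proof of \eqref{f:small} is elementary. We find two bounded fractions $u/v$, $u'/v'$ which give the same point of the projective line modulo $q$, and put $Q=|uv'-u'v|$. This is the pigeonhole argument familiar from Thue's lemma and from the Moore bound for the girth of a graph. The number $Q$ is a continuant whose entries come from the two fractions, except near the place where their expansions part. Since $Q\ge q$, that place must be near the beginning. Hence only a short initial part of the expansions has to be restricted in order to keep the new entries at most $M$.

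In Section \ref{sec:large} we set up this argument and prove \eqref{f:large}. In Section \ref{sec:small} we construct the restricted initial parts for $M=2,3,5$ and prove \eqref{f:small}. The appendix contains the counting lemma needed there.

We use Vinogradov's symbols $\ll$, $\gg$, and the implied constants may depend on $M$ and $\eps$. We write
\[
\psi(q)=q\prod_{p\mid q}\Big(1+\frac1p\Big)\ll q^{1+\eps}.
\]

\section{The case of large $M$}\label{sec:large}

A {\it word} is a finite sequence $W=(c_1,\dots,c_n)$ of positive integers, called its letters. Concatenation is written as $UW$. We denote by $\rev W$ the reversed word, and by $W^-$ and $W_-$ the word $W$ without its first and without its last letter, respectively.

Let $K(W)$ be the continuant of $W$, with $K(\varnothing)=1$. Thus $[0;W]=K(W^-)/K(W)$ in lowest terms. We use the standard relations
\begin{equation}\label{f:basic}
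K(\rev W)=K(W),\qquad K(UW)\le2K(U)K(W),\qquad K(c_1,\dots,c_n)\ge2^{(n-1)/2},
\end{equation}
and, for non-empty $U$ and $W$,
\begin{equation}\label{f:middle}
K(U,x,W)=xK(U)K(W)+K(U_-)K(W)+K(U)K(W^-).
\end{equation}
This is a polynomial identity, so it also holds for $x=0$. A zero entry can be removed by the rule
\begin{equation}\label{f:zero}
K(\dots,y,0,z,\dots)=K(\dots,y+z,\dots).
\end{equation}

For non-empty words put
\[
\D(W,W')=|K(W^-)K(W')-K(W'^-)K(W)|
=K(W)K(W')\,\big|[0;W]-[0;W']\big| .
\]
Both fractions lie in $(0,1]$, and therefore
\begin{equation}\label{f:Delta}
\D(W,W')<K(W)K(W').
\end{equation}
Writing a letter $c$ in front of $W$ multiplies the column $(K(W^-),K(W))^T$ by the matrix $\left(\begin{smallmatrix}0&1\\1&c\end{smallmatrix}\right)$, which has determinant $-1$. Hence for every word $C$
\begin{equation}\label{f:prefix}
\D(CW,CW')=\D(W,W').
\end{equation}

For a word $A=(a_1,a_2,\dots)$ with at least two letters define
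\[
A^*=
\begin{cases}
(1,a_1-1,a_2,a_3,\dots)&\text{if }a_1\ge2,\\
(a_2+1,a_3,\dots)&\text{if }a_1=1.
\end{cases}
\]
Then $[0;A^*]=1-[0;A]$. This classical identity also underlies the Folding lemma, see \cite{Nied}. It allows us to write $\D$ as a continuant.

\begin{lemma}\label{l:junction}
Let $c<c'$ be positive integers, let $A$ have at least two letters and let $B$ be non-empty. Then
\[
\D\big((c,A),(c',B)\big)=K\big(\rev{A^*},\,c'-c-1,\,B\big).
\]
\end{lemma}

\begin{proof}
The identity $[0;A^*]=1-[0;A]$ gives
\[
K(A^*)=K(A),\qquad K((A^*)^-)=K(A)-K(A^-).
\]
The left-hand side in the lemma is the absolute value of
\begin{multline*}
K(A)\big(c'K(B)+K(B^-)\big)-K(B)\big(cK(A)+K(A^-)\big)\\
=(c'-c-1)K(A^*)K(B)+K((A^*)^-)K(B)+K(A^*)K(B^-).
\end{multline*}
This number is positive, and by \eqref{f:middle} it equals the right-hand side.
\end{proof}

Call two words {\it $M$-compatible} if all their letters are at most $M$ and, in one of the two possible orders, they have the form
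\begin{equation}\label{f:pair}
P=(C,c,a_1,a_2,\dots),\qquad P'=(C,c',b_1,\dots),\qquad c<c',
\end{equation}
where the word $C$ may be empty, and
\begin{equation}\label{f:compatible}
a^*+b_1\le M,\qquad
a^*:=\begin{cases}1&\text{if }a_1\ge2,\\ a_2+1&\text{if }a_1=1.\end{cases}
\end{equation}
The definition requires the letters $a_1,a_2,b_1$ to be present. A set of words with letters at most $M$ is {\it $M$-compatible} if any two distinct members are.

Let $F_M(t)$ be the set of non-empty words $U$ with all letters at most $M$, last letter at least $2$, and $K(U)\le t$. By \eqref{exe}, these words correspond bijectively to the $M$-bounded fractions with denominator at most $t$.

The next proposition is the main step.

\begin{proposition}\label{p:main}
Let $M\ge2$, and let $\cP$ be an $M$-compatible set of words with continuants at most $T$. Suppose that
\begin{equation}\label{f:enough}
|\cP|\cdot|F_M(\sqrt q)|\ge2\psi(q).
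\end{equation}
Then there is a reduced $M$-bounded fraction $a/Q$ with $q\mid Q$ and $Q<4T^2q$. The number of such fractions is $\gg|F_M(\sqrt q)|/\log(2Tq)$.
\end{proposition}

\begin{proof}
Write $F=F_M(\sqrt q)$. The projective line $\mathbb P^1(\Z/q\Z)$ consists of the pairs $(x,y)$ modulo $q$ with $\gcd(x,y,q)=1$, taken up to multiplication by units. It has $\psi(q)$ points. To each $(P,U)\in\cP\times F$ attach the point
\[
\big(K((PU)^-):K(PU)\big).
\]
By \eqref{f:enough}, two distinct pairs $(P,U)$, $(P',U')$ receive the same point. For any such two pairs, $q$ divides
\[
Q:=\D(PU,P'U').
\]

Suppose that $P=P'$. Then $U\ne U'$, so $[0;U]\ne[0;U']$. By \eqref{f:prefix} and \eqref{f:Delta},
\[
0<Q=\D(U,U')<K(U)K(U')\le q,
\]
which is impossible. Thus $P\ne P'$, and we may assume \eqref{f:pair} and \eqref{f:compatible}.

Write $PU=(C,c,A)$ and $P'U'=(C,c',B)$. By \eqref{f:prefix} and Lemma \ref{l:junction},
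\[
Q=K\big(\rev{A^*},\,c'-c-1,\,B\big).
\]
The first letter of $A^*$ is $a^*$, which is less than $M$. Its other letters, and the letters of $B$, lie between $1$ and $M$.

If $c'-c\ge2$, let $D$ be the word $(\rev{A^*},c'-c-1,B)$. If $c'-c=1$, let $D$ be the word obtained from this sequence by \eqref{f:zero}; the merged letter is $a^*+b_1\le M$. In both cases all letters of $D$ lie between $1$ and $M$.

The letters $a_1,a_2$ belong to $P$ and the letter $b_1$ belongs to $P'$. Hence $D$ ends with $U'$ and $\rev D$ ends with $U$. In particular, the last letter of $D$ is at least $2$. So $[0;D]$ is a reduced $M$-bounded fraction with denominator $Q$. By \eqref{f:Delta} and \eqref{f:basic},
\[
Q<K(PU)K(P'U')\le(2T\sqrt q)^2=4T^2q .
\]

It remains to count the fractions. At most $\psi(q)$ pairs are alone at their point, so at least $|\cP||F|/2$ pairs share a point with another pair. These pairs involve at least $|F|/2$ different words $U$. Each such $U$ is a terminal segment of $D$ or of $\rev D$ for one of the words $D$ constructed above. By \eqref{f:basic}, each $D$ has $O(\log(2Tq))$ letters, and hence accounts for $O(\log(2Tq))$ words $U$. Distinct words $D$ give distinct fractions, and the proof is complete.
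\end{proof}

We need Hensley's counting theorem \cite[Theorem 2]{H89}: for fixed $M\ge2$ and all $t\ge2$,
\begin{equation}\label{f:Hensley}
t^{2w_M}\ll|F_M(t)|\ll t^{2w_M}.
\end{equation}

Now we prove \eqref{f:large}. Here and in Section \ref{sec:small} we may assume that $q$ is large, since a bounded $q$ can be replaced by a fixed large multiple of it.

Let $M\ge5$, so that $m=\lfloor(M-1)/2\rfloor\ge2$. The words of $F_m(t)$ have $O(\log t)$ possible lengths. Keep those of the most frequent length and append $(1,1)$ to each. By \eqref{f:Hensley} and \eqref{f:basic} we obtain a set $\cP$ with
\[
|\cP|\gg t^{2w_m}/\log t
\]
and with continuants at most $4t$. Any two members have the form \eqref{f:pair}, and
\[
a^*+b_1\le(m+1)+m\le M .
\]
Thus $\cP$ is $M$-compatible.

Put $t^2=q^{(1-w_M)/w_m+\eps}$. Then
\[
|\cP|\cdot|F_M(\sqrt q)|\gg q^{1+\eps w_m}/\log q,
\]
and \eqref{f:enough} holds for large $q$. Proposition \ref{p:main} and \eqref{f:Hensley} give \eqref{f:large} together with the stated number of fractions. \hfill$\Box$

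\section{The case of small $M$}\label{sec:small}

The set $\cP$ above uses only the letters up to $(M-1)/2$. This gives nothing for $M=2,3$ and is wasteful for $M=5$. We now build larger compatible sets.

We describe them by finite automata. An automaton has a finite set of states, one of which is initial. In each state $i$ a non-empty finite set of letters is allowed, and an allowed letter $c$ leads to a state $j(i,c)$. A word is {\it admissible} if it can be read starting from the initial state. Every admissible word has admissible continuations of any length.

\subsection{The bound two}\label{subsec:two}

Take three states ${\rm O},{\rm I},{\rm II}$, with ${\rm O}$ initial, and the transitions
\[
{\rm O}\xrightarrow{\,1\,}{\rm I}\xrightarrow{\,2\,}{\rm O},\qquad
{\rm O}\xrightarrow{\,2\,}{\rm II}\xrightarrow{\,1\,}{\rm O}.
\]
The admissible words are the initial segments of products of the blocks $(1,2)$ and $(2,1)$.

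Two admissible words can part only in the state ${\rm O}$. So if they have the form \eqref{f:pair}, then $(c,a_1)=(1,2)$ and $(c',b_1)=(2,1)$. Hence $a^*+b_1=2$, and the words are $2$-compatible.

\subsection{The bounds three and five}\label{subsec:odd}

Let $M=2m+1$ with $m\ge1$. To the positions of a word $(c_1,c_2,\dots)$ we attach limits $\ell_1=\ell_2=m$ and, for $n\ge3$,
\begin{equation}\label{f:limits}
\ell_n=
\begin{cases}
M&\text{if }c_{n-2}=\ell_{n-2}\text{ and }c_{n-1}=1,\\
m&\text{otherwise}.
\end{cases}
\end{equation}
The word is admissible if $c_n\le\ell_n$ for all $n$.

\begin{lemma}\label{l:odd}
Two admissible words of the form \eqref{f:pair} are $M$-compatible.
\end{lemma}

\begin{proof}
Let $c$ and $c'$ stand in position $n$. The limit $\ell_n$ is the same for both words, and $c<c'\le\ell_n$. Since $c\ne\ell_n$, the first word has limit $m$ in position $n+2$. Thus $a_2\le m$ and $a^*\le m+1$. Since $c'\ne1$, the second word has limit $m$ in position $n+1$, so $b_1\le m$. Therefore $a^*+b_1\le2m+1=M$.
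\end{proof}

Rule \eqref{f:limits} is realized by an automaton with states $(\ell,\pm)$. Here $\ell$ is the limit for the next letter, and the sign is $+$ exactly when the previous letter was equal to its own limit. The initial state is $(m,-)$. For $M=3$ and $M=5$ all reachable states and their transitions are listed in the appendix.

\subsection{Completion of the proof and discussion}

Put
\begin{equation}\label{f:exponents}
\begin{array}{c|ccc}
M&2&3&5\\ \hline
s&0.5&0.8&1.2\\
\sigma&1.04&1.38&1.65
\end{array}
\end{equation}

\begin{lemma}\label{l:sizes}
Let $M\in\{2,3,5\}$ and let $t$ be large. Then $|F_M(t)|\gg t^\sigma$, and there is an $M$-compatible set of $\gg t^s$ words with continuants at most $t$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:count} from the appendix to the automaton of Subsection \ref{subsec:two} or \ref{subsec:odd}, using the first table there. We obtain $\gg T^s$ admissible words with continuants less than $(M+1)T$, none of which is an initial segment of another. Continue each of them by two admissible letters. Any two of the new words have the form \eqref{f:pair}, and so they are $M$-compatible. Their continuants are less than $(M+1)^3T$, so we take $T=t/(M+1)^3$.

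Next apply the same lemma to the automaton with one state in which all the letters $1,\dots,M$ are allowed, using the second table. Append the letter $2$ to each word obtained. This gives $\gg T^\sigma$ elements of $F_M(3(M+1)T)$, as required.
\end{proof}

Let
\[
T=C\big(\psi(q)\,q^{-\sigma/2}\big)^{1/s}
\]
with a sufficiently large constant $C$. By Lemma \ref{l:sizes}, there is an $M$-compatible set with continuants at most $T$ which satisfies \eqref{f:enough}. Proposition \ref{p:main} gives a reduced $M$-bounded fraction $a/Q$ with $q\mid Q$ and
\[
Q<4T^2q\ll q^{\,1+(2-\sigma)/s+\eps}.
\]
For $M=2,3,5$ the quantity $(2-\sigma)/s$ equals
\[
1.92<2,\qquad 0.775<0.8,\qquad 7/24<0.3,
\]
respectively. This proves \eqref{f:small}. The number of fractions is $\gg q^{w_M}/\log 2q$ by Proposition \ref{p:main} and \eqref{f:Hensley}. Theorem \ref{t:main} is proved. \hfill$\Box$

\bigskip

The method has a natural limit. The words $PU$ in Proposition \ref{p:main} are distinct elements of $F_M(2T\sqrt q)$. Hence \eqref{f:enough} and \eqref{f:Hensley} force $T^2q\gg q^{1/w_M}$. For comparison,
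\[
1/w_2=1.88\dots,\qquad 1/w_5=1.19\dots,
\]
see \cite{PV}. The exponent in \eqref{f:large} exceeds $1/w_M$ only by $O(M^{-2})+\eps$. A different idea is needed to go below $1/w_M$, and in particular to reach $Q=q$.

\section{Appendix}

Here we count the admissible words of an automaton. The argument is a finite version of the test function method for transfer operators, cf.\ \cite{PV}. Convexity reduces it to two numerical inequalities for each state.

\begin{lemma}\label{l:count}
Consider an automaton whose letters are at most $M$, and let $s>0$. Suppose that positive numbers $x_i,h_i$ are attached to its states. For a state $i$ put
\[
S_i=\sum_c\frac{h_{j(i,c)}}{(c+x_{j(i,c)})^{s}}\,,\qquad
X_i=\frac1{S_i}\sum_c\frac{h_{j(i,c)}}{(c+x_{j(i,c)})^{s+1}}\,,
\]
where $c$ runs over the letters allowed in $i$. Assume that
\begin{equation}\label{f:test}
S_i\ge h_i\quad\text{and}\quad X_i\le x_i\qquad\text{for all }i.
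\end{equation}
Then for every $T\ge2$ there are $\gg T^s$ admissible words with continuants less than $(M+1)T$, none of which is an initial segment of another. The implied constant depends only on the numbers $h_i$.
\end{lemma}

\begin{proof}
For an admissible word $W$ which leads to the state $i$, put
\[
r=\frac{K(W_-)}{K(W)},\qquad \Phi(W)=h_i\,K(W)^{-s}(1+x_ir)^{-s},
\]
with $r=0$ for the empty word. Write $A_c=c+x_{j(i,c)}$. Since $K(W,c)=(c+r)K(W)$, we have
\[
\sum_c\Phi(W,c)=K(W)^{-s}\sum_c h_{j(i,c)}A_c^{-s}\Big(1+\frac r{A_c}\Big)^{-s}.
\]
The function $y\mapsto(1+ry)^{-s}$ is convex and non-increasing for $y\ge0$. By Jensen's inequality and \eqref{f:test},
\begin{equation}\label{f:sub}
\sum_c\Phi(W,c)\ge K(W)^{-s}S_i(1+rX_i)^{-s}\ge\Phi(W).
\end{equation}

Start with the empty word. As long as some word has continuant less than $T$, replace it by all its admissible continuations by one letter. By \eqref{f:basic} the process stops.

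No word of the final set is an initial segment of another, and each satisfies $T\le K(W)<(M+1)T$. By \eqref{f:sub}, the sum of $\Phi$ over this set is at least $\Phi(\varnothing)\ge\min_ih_i$. Each term is at most $T^{-s}\max_ih_i$, and the lemma follows.
\end{proof}

The following tables verify \eqref{f:test} in the six cases used in Lemma \ref{l:sizes}. The values of $x_i$ and $h_i$ are exact. The values of $S_i$ are rounded down and those of $X_i$ are rounded up.

The first table treats the automata of Section \ref{sec:small}.
\[
\begin{array}{c|c|c|l|cc|cc}
M&s&i&\text{letter}\to\text{next state}&h_i&S_i&x_i&X_i\\ \hline
2&0.5&{\rm O}&1\to{\rm I};\ \ 2\to{\rm II}&1&1.015&0.56&0.552\\
&&{\rm I}&2\to{\rm O}&0.62&0.625&0.40&0.391\\
&&{\rm II}&1\to{\rm O}&0.80&0.8006&0.65&0.642\\ \hline
3&0.8&(1,-)&1\to(1,+)&0.46&0.466&0.61&0.603\\
&&(1,+)&1\to(3,+)&0.70&0.707&0.66&0.650\\
&&(3,+)&1\to(3,-);\ \ 2\to(1,-);&1&1.030&0.54&0.524\\
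&&&3\to(1,+)&&&&\\
&&(3,-)&1,2\to(1,-);\ \ 3\to(1,+)&0.77&0.775&0.46&0.445\\ \hline
5&1.2&(2,-)&1\to(2,-);\ \ 2\to(2,+)&0.76&0.765&0.55&0.537\\
&&(2,+)&1\to(5,-);\ \ 2\to(2,+)&1&1.020&0.61&0.595\\
&&(5,-)&1,2,3,4\to(2,-);\ \ 5\to(2,+)&1.10&1.112&0.45&0.435
\end{array}
\]

The second table treats the automaton with one state and the letters $1,\dots,M$. The exponent is $\sigma$ from \eqref{f:exponents}.
\[
\begin{array}{c|c|cc|cc}
M&\sigma&h&S&x&X\\ \hline
2&1.04&1&1.005&0.56&0.548\\
3&1.38&1&1.009&0.53&0.519\\
5&1.65&1&1.002&0.50&0.494
\end{array}
\]

\end{document}
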